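\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Resolvents of degenerate Ornstein-Uhlenbeck operators]{Sharp resolvent asymptotics for degenerate hypoelliptic Ornstein-Uhlenbeck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the resolvent norm of every degenerate hypoelliptic Ornstein-Uhlenbeck operator on the $L^p$ space of its invariant measure, $1<p<\infty$, up to constant factors and uniformly in a conic neighborhood of the imaginary axis. On the axis the norm is of order $|z|^{-1/d}$, where $d$ equals $2k_0$ or $2k_0+1$ according to an algebraic criterion, and $k_0$ is the Kalman index. The known exponent $1/(2k_0+1)$ is thus not always optimal. We deduce the exact region of superpolynomial growth and the asymptotics of the pseudospectral curves, with an explicit constant. For $p=2$ we obtain asymptotic equivalents of the norm, including a limiting profile which depends only on $d$.
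\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ornstein-Uhlenbeck operators}
Let $Q=Q^T\geq0$ and $B$ be real $n\times n$ matrices, and let
$$P=\tfrac12\operatorname{Tr}(Q\nabla_x^2)+Bx\cdot\nabla_x,\qquad x\in\R^n.$$
The dot always denotes the bilinear product. We assume that the eigenvalues of $B$ have negative real parts and that $P$ is hypoelliptic. The latter means that there is a least integer $k_0$ with
$$\operatorname{Rank}[Q^{\frac12},BQ^{\frac12},\dots,B^{k_0}Q^{\frac12}]=n.$$
The invariant measure $d\mu=\rho\,dx$ is then the centered Gaussian measure whose covariance $Q_\infty>0$ solves $Q+BQ_\infty+Q_\infty B^T=0$. For $1<p<\infty$, $P$ generates a contraction semigroup on $L^p_\mu=L^p(\R^n,d\mu)$, and its spectrum consists of the finite sums of eigenvalues of $B$ \cite{MPP}. We study
$$R_p(z)=\|(P+z)^{-1}\|_{\mathcal L(L^p_\mu)}\in(0,\infty],\qquad z=a+i\nu,$$
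for large $|z|$. If $Q$ is invertible, the semigroup is analytic and $R_p(z)$ is of order $|z|^{-1}$ near the imaginary axis; see \cite{CFMP,PS}. \emph{Throughout the paper we assume that $P$ is degenerate, that is, $k_0\geq1$.}

Ottobre, Pavliotis and Pravda-Starov proved two results on $R_2$. By \cite[Theorem 2.6]{OPP}, which builds on \cite{OPP0},
\begin{equation}\label{old}
R_2(z)\leq C|z|^{-\frac1{2k_0+1}}\quad\text{if }0\leq a\leq c|z|^{\frac1{2k_0+1}}\text{ and $|z|$ is large}.
\end{equation}
By \cite[Theorem 2.5]{OPP}, $R_2(\frac12\operatorname{Tr}B+tz_0)$ grows faster than any power of $t$ when $\re z_0>0$. On such a fixed half-line the quasimodes of \cite{DSZ} give exponential growth, and upper bounds of exponential type are in \cite{Vi}.

For Kramers-Fokker-Planck operators, where $k_0=1$, the upper bound \eqref{old} is known with the better exponent $1/2$; see \cite{HN}, \cite[Theorem 1.15]{ABL} and the references there. The result of \cite{ABL} holds in $L^p(dx)$ after conjugation by $\sqrt\rho$, which corresponds to $L^p_\mu$ only for $p=2$. Near the boundary of the pseudospectrum, Sj\"ostrand \cite{Sj} derived resolvent bounds from short-time semigroup estimates. Asymptotic equivalents are known for one-dimensional operators, such as the complex Airy operator \cite{BM} and its generalizations \cite{AS}.

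We replace the two theorems of \cite{OPP} by two-sided estimates, valid for all $1<p<\infty$, which also cover the transition between their regions (Theorems \ref{main} and \ref{half}). They show that \eqref{old} is optimal for some operators but not for others, and never when $n\leq3$. For $p=2$ we also find the exact constants (Theorem \ref{equiv}). For $p\neq2$ we determine the norm only up to constant factors.

\subsection{Setting of the analysis}
The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, may depend on $P$ and $p$. We write $f\sim g$ if $f/g\to1$, and $p'=p/(p-1)$. Since $R_p(\bar z)=R_p(z)$, \emph{we always take $\nu\geq0$}. The Neumann series and the contraction property give
\begin{equation}\label{lip}
|R_p(z)^{-1}-R_p(z')^{-1}|\leq|z-z'|,\qquad R_p(z)^{-1}\geq-a.
\end{equation}

Let $W_j=\{\xi\in\R^n:Q(B^T)^i\xi=0\text{ for }0\leq i<j\}$, so that
$$\R^n=W_0\supsetneq W_1\supsetneq\dots\supsetneq W_{k_0}\supsetneq W_{k_0+1}=\{0\}.$$
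The bilinear form $Q_\infty B^T\xi\cdot\eta$ is antisymmetric on $W_1=\operatorname{Ker}Q$. Set
\begin{equation}\label{defd}
k_1=\begin{cases}k_0-1&\text{if this form vanishes on }W_{k_0}\times W_{k_0},\\ k_0&\text{otherwise,}\end{cases}\qquad d=k_0+k_1+1\geq2.
\end{equation}
Let $\kappa$ be the largest constant such that
\begin{equation}\label{kappa}
\kappa\,|Q_\infty B^T\xi\cdot\eta|\leq|Q^{\frac12}(B^T)^{k_0}\xi|\,|Q^{\frac12}(B^T)^{k_1}\eta|,\qquad\xi\in W_{k_0},\ \eta\in W_{k_1}.
\end{equation}
We check in Section \ref{dil} that $0<\kappa<\infty$. Let $L_j$ be the orthonormal Legendre polynomial of degree $j$ on $[0,1]$. Its leading coefficient is $\ell_j=\sqrt{2j+1}\binom{2j}{j}$. We put
\begin{equation}\label{omega}
\omega_p=\frac{\sqrt{p-1}}p\,\frac{\kappa}{k_0!\,k_1!\,\ell_{k_0}\ell_{k_1}},\qquad\lambda=\frac a{(\omega_p\nu)^{1/d}}.
\end{equation}

We shall integrate the semigroup along a curve of complex times. On $\C^n$, consider the real quadratic form
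$$N(v)=\tfrac12\big((p-1)|Q_\infty^{\frac12}\re v|^2+|Q_\infty^{\frac12}\im v|^2\big).$$
For small $s>0$, let $\gamma_p(s)$ be the least $\tau>0$ such that the matrix $e^{(s+i\tau)B^T}$ has operator norm $1$ with respect to $\sqrt N$. Lemma \ref{cusp} shows that
\begin{equation}\label{gamma}
\gamma_p(s)=\omega_ps^d\theta(s),\qquad\theta(0)=1,
\end{equation}
where $\theta$ is a convergent power series in a fractional power of $s$. Fix a small $s_0>0$, so that in particular $\theta\geq1/2$ and $\gamma_p''(s)\asymp s^{d-2}$ on $(0,s_0]$. For $0\leq a\leq c\nu$, define
$$A_p(z)=\max_{0\leq s\leq s_0}\big(as-\nu\gamma_p(s)\big).$$
The maximum is attained at the point $s_*$ where $\gamma_p'(s_*)=a/\nu$. By \eqref{gamma}, the four quantities
\begin{equation}\label{four}
\frac{A_p(z)}{d-1},\qquad\frac{as_*}d,\qquad\omega_p\nu s_*^d,\qquad\Big(\frac\lambda d\Big)^{\frac d{d-1}}
\end{equation}
agree up to factors $1+O((a/\nu)^\vartheta)$, for some $\vartheta>0$.

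Let $\Gamma$ be the curve $t(s)=s+i\gamma_p(s)$, $0\leq s\leq s_0$. Since $P$ does not increase the degree of a polynomial, $e^{tP}$ is defined on polynomials for all $t\in\C$, and so is
$$K_z=\int_\Gamma e^{tz}e^{tP}\,dt.$$
We estimate $K_z$ in the spaces $\X_r$, $1<r<\infty$, with norms $\|\rho^{1/p}f\|_{L^r(dx)}$. Polynomials are dense in each of them, and $\X_p=L^p_\mu$. Two kinds of sequences $z\to\infty$ will be considered:
\begin{itemize}
\item[(I)] $\lambda$ converges to some $\lambda_0\in\R$;
\item[(II)] $\lambda\to+\infty$ and $a/\nu\to0$.
\end{itemize}
Section 2 deduces the theorems from bounds on $K_z$, which are proved in Section 3.

\section{Statement of Main Results}

\subsection{Two-sided resolvent estimates near the imaginary axis}
Our first theorem describes the whole passage from decay on the axis to exponential growth on half-lines.

\begin{theorem}\label{main}
Let $1<p<\infty$. There are $c,C>0$ such that, uniformly for $\nu\geq C$ and $0\leq a\leq c\nu$,
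$$R_p(z)\asymp I_p(z):=\nu^{-\frac1d}\big(1+A_p(z)\big)^{\frac1d-\frac12}e^{A_p(z)}.$$
In particular, $R_p(i\nu)\asymp\nu^{-1/d}$.
\end{theorem}

\begin{proof}
Proposition \ref{rep} gives $R_p(z)\asymp\|K_z\|_{\mathcal L(\X_p)}$ and $\|K_z\|_{\mathcal L(\X_r)}\lesssim I_p(z)$ for all $r$. This proves the upper bound. By the Riesz-Thorin theorem, it also gives
$$\|K_z\|_{\mathcal L(\X_2)}^2\leq\|K_z\|_{\mathcal L(\X_p)}\|K_z\|_{\mathcal L(\X_{p'})}\lesssim R_p(z)I_p(z).$$
Hence, by Proposition \ref{lower}(ii), $R_p/I_p$ cannot tend to zero along a sequence of type (II). There are therefore $\lambda_1,c>0$ such that $R_p\gtrsim I_p$ whenever $\lambda\geq\lambda_1$ and $a\leq c\nu$. If $0\leq\lambda\leq\lambda_1$, then $I_p(z)\asymp\nu^{-1/d}$ by \eqref{four}. Applying \eqref{lip} with $z'=\lambda_1(\omega_p\nu)^{1/d}+i\nu$, we get $R_p(z)^{-1}\lesssim\nu^{1/d}$, as required.
\end{proof}

Thus the exponent in \eqref{old} is optimal if and only if $k_1=k_0$. By antisymmetry this requires $\dim W_{k_0}\geq2$. As $B^T$ induces injections $W_j/W_{j+1}\to W_{j-1}/W_j$, it then requires $\operatorname{Rank}Q\geq2$ and $n\geq2k_0+2$.

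Every $d\geq2$ occurs. Indeed, on $(\R^2)^{k_0+1}$ take $Q=\operatorname{diag}(I_2,0,\dots,0)$ and $-B^T=\frac12Q+J$, with $J$ antisymmetric and block tridiagonal and with blocks $I_2$ above the diagonal. Then $Q_\infty=I$, and $d$ is odd exactly when the last diagonal block of $J$ is nonzero.

\subsection{Spectral instabilities}
The next theorem turns \cite[Theorem 2.5]{OPP} into a uniform bound on the closed half-plane. Let $m_B$ be the maximum of $|\im\zeta/\re\zeta|$ over the eigenvalues $\zeta$ of $B$. The poles of $(P+z)^{-1}$ lie in the sector $|\nu|\leq m_Ba$.

\begin{theorem}\label{half}
Let $1<p<\infty$ and $m>m_B$. There are $c,C>0$ such that, for $a\geq0$ and $|z|\geq C$,
\begin{align*}
R_p(z)&\geq c|z|^{-\frac1d}\exp\big(c(a^d/|z|)^{\frac1{d-1}}\big),\\
R_p(z)&\leq C|z|^{-\frac1d}\exp\big(C(a^d/|z|)^{\frac1{d-1}}\big)\quad\text{if moreover }\nu\geq ma.
\end{align*}
\end{theorem}

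\begin{proof}
In the cone of Theorem \ref{main}, use that theorem and \eqref{four}. Outside it we have $a\asymp|z|$, and the lower bound is Lemma \ref{rays}.

For the upper bound, fix $m_B<m'<m$. The matrices $e^{(m'+i)\tau B^T}$, $\tau\geq0$, are bounded. If $t_1>0$ is large, $e^{tB^T}$ is therefore uniformly small on the half-line $t=t_1+(m'+i)\tau$, and $e^{tP}$ is uniformly bounded on $L^p_\mu$ there by Lemma \ref{schur}. On this half-line $\re(tz)\leq t_1a-c\tau|z|$. The integral of $-e^{tz}e^{tP}$ over $[0,t_1]$ and the half-line inverts $P+z$ on polynomials. These form a core, being dense and invariant under the semigroup. So $R_p(z)\lesssim e^{t_1a}$.
\end{proof}

\begin{corollary}\label{cor}
Let $1<p<\infty$ and $|z|\to\infty$.
\begin{itemize}
\item[(i)] For every fixed $C_0$, $R_p(z)\asymp(|a|+|z|^{1/d})^{-1}$ when $a\leq C_0|z|^{1/d}$. If $a/|z|^{1/d}\to+\infty$, then $|z|^{1/d}R_p(z)\to\infty$.
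\item[(ii)] $R_p(z)$ grows faster than every power of $|z|$ if and only if
$$\frac a{|z|^{1/d}(\log|z|)^{1-1/d}}\to+\infty.$$
\item[(iii)] For each $\eps>0$, the points of the level set $R_p(z)=1/\eps$ satisfy
$$a\sim d\,(\omega_p\nu)^{\frac1d}\Big(\frac{\log\nu}{d(d-1)}\Big)^{1-\frac1d}.$$
\end{itemize}
\end{corollary}

\begin{proof}
Statements (i) and (ii) follow from Theorem \ref{half}, combined with \eqref{lip} when $a<0$. They show that $a>0$, $\lambda\to\infty$ and $a/\nu\to0$ on the level set. Theorem \ref{main} then gives $A_p(z)\sim\frac1d\log\nu$, and \eqref{four} yields (iii).
\end{proof}

So the pseudospectral curves depend on $p$ at leading order, although the spectrum does not.

\subsection{Asymptotic equivalents in $L^2_\mu$}
Note that $d$ determines $k_0$ and $k_1$. Let $\mathcal V_d$ be the set of functions $V=\frac12(f^2+g^2)$ on $\R$, where $f,g$ are real polynomials of degrees $k_0,k_1$ and $fg$ has leading coefficient $\ell_{k_0}\ell_{k_1}$. Among polynomials with a given leading term, multiples of Legendre polynomials have the least $L^2$ norm. Hence
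\begin{equation}\label{leg}
\int_{\sigma'}^\sigma V\geq\|f\|_{L^2(\sigma',\sigma)}\|g\|_{L^2(\sigma',\sigma)}\geq(\sigma-\sigma')^d,\qquad\sigma'<\sigma,
\end{equation}
and $\int_0^1V=1$ holds exactly for $V=V_*:=\frac12(L_{k_0}^2+L_{k_1}^2)$. From $L_j(1)^2=2j+1$, $L_j'(1)=j(j+1)L_j(1)$ and symmetry, we get
\begin{equation}\label{bd}
V_*(0)=V_*(1)=d,\qquad-V_*'(0)=V_*'(1)=b_d:=\begin{cases}d(d^2-1)/2,&d\text{ odd},\\ d(d^2+2)/2,&d\text{ even}.\end{cases}
\end{equation}
For $\lambda\in\R$, define
$$\Theta_d(\lambda)=\sup_{V\in\mathcal V_d}\|(\partial_\sigma+V-\lambda)^{-1}\|_{\mathcal L(L^2(\R))}.$$
The inverse is the integral operator with kernel $\mathbf 1_{\sigma'<\sigma}\exp\int_{\sigma'}^\sigma(\lambda-V)$. By \eqref{leg}, $0<\Theta_d(\lambda)\leq\int_0^\infty e^{\lambda\sigma-\sigma^d}d\sigma$. As in \eqref{lip}, $1/\Theta_d$ is Lipschitz continuous.

\begin{theorem}\label{equiv}
Let $p=2$ and $\nu\to\infty$. If $\lambda$ stays bounded, then
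$$R_2(z)\sim(\omega_2\nu)^{-\frac1d}\,\Theta_d(\lambda).$$
If $\lambda\to+\infty$ and $a/\nu\to0$, at arbitrary rates, then
$$R_2(z)\sim\sqrt{\frac\pi{b_d}}\;(\omega_2\nu)^{-\frac1d}\Big(\frac{A_2(z)}{d-1}\Big)^{\frac1d-\frac12}e^{A_2(z)}.$$
\end{theorem}

\begin{proof}
As $\Theta_d$ is continuous, it suffices to treat sequences of types (I) and (II). Proposition \ref{rep} gives $R_2(z)\sim\|K_z\|_{\mathcal L(L^2_\mu)}$. The matching lower and upper bounds are Propositions \ref{lower} and \ref{upper}, together with \eqref{delta}.
\end{proof}

For example, let $P=\partial_y^2-y\partial_y+y\partial_x-\beta x\partial_y$ on $\R^2$, with $\beta>0$. Here $d=2$, $\kappa=2$ and $\omega_p=\sqrt{p-1}/(\sqrt3\,p)$. The pseudospectral curves satisfy $a\sim(2\omega_p\nu\log\nu)^{1/2}$, and
$$R_2(z)\sim\Big(\frac\pi{\sqrt3\,\nu}\Big)^{\frac12}\exp\Big(\frac{\sqrt3\,a^2}{2\nu}\Big)\quad\text{if }\frac a{\sqrt\nu}\to+\infty\text{ and }a^2=O(\nu\log\nu).$$

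\section{Elements of proof}

\subsection{Exponential functions}
The substitution $x\mapsto Q_\infty^{1/2}x$ leaves $k_0$, $d$, $\kappa$, $\gamma_p$ and $R_p$ unchanged, so we assume $Q_\infty=I$. Then
$$M:=-B^T=\tfrac12Q+J,\qquad J^T=-J.$$
We write $\omega,\gamma,A$ for $\omega_p,\gamma_p,A_p(z)$, and $[f,g]=\int fg\,d\mu$. For $v=\alpha+i\beta\in\C^n$ and $t\in\C$, put
$$e_v(x)=e^{v\cdot x-\frac12v\cdot v},\quad v(t)=e^{-tM}v,\quad v^\sharp=(p-1)\alpha-i\beta,\quad q(v)=v^\sharp\cdot Mv.$$
Gaussian integration gives $e^{tP}e_v=e_{v(t)}$ for $t\geq0$, $[e_v,e_w]=e^{v\cdot w}$, and
\begin{gather}
\rho^{\frac1p}|e_v|=(2\pi)^{-\frac n{2p}}e^{N(v)-\frac1{2p}|x-p\alpha|^2},\qquad\|e_v\|_{L^p_\mu}=\|e_{v^\sharp}\|_{L^{p'}_\mu}=e^{N(v)},\label{mod}\\
|(e_v,e_w)_{\X_2}|=c_p\,e^{N(v)+N(w)-\frac p4|v-w|^2},\qquad c_2=1.\label{gram}
\end{gather}
The differential of $N$ at $v$ is $y\mapsto\re(v^\sharp\cdot y)$, and we have
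\begin{gather}
\re(v^\sharp\cdot y)=N(v)+N(y)-N(v-y),\qquad dN(v(t))=-\re\big(q(v(t))\,dt\big),\label{dN}\\
\re q(v)=N(Q^{\frac12}v),\qquad\im q(v)=p\,\alpha\cdot J\beta+\tfrac{p-2}2\,\alpha\cdot Q\beta.\label{q}
\end{gather}
Since $M$ is invertible and $s_0$ is small,
\begin{equation}\label{speed}
|v(t)-v(t')|\asymp|t-t'|\,|v|\qquad\text{for }|t|,|t'|\leq2s_0.
\end{equation}

\subsection{Dilations and model potentials}\label{dil}
We use dilations as in \cite{LP}. Let $E_j$, $0\leq j\leq k_0$, be the orthogonal complement of $W_{j+1}$ in $W_j$. Write $u_j$ for the component of $u\in\C^n$ in $E_j+iE_j$, and $D_hu=\sum_jh^{-j-1/2}u_j$ for $h>0$. Then $Q^{1/2}D_h=h^{-1/2}Q^{1/2}$. As $MW_j\subset W_{j-1}$, the matrix
$$M_h=hD_h^{-1}MD_h$$
is a polynomial in $h$. Its value $M_0$ maps $E_j$ to $E_{j-1}$ and $E_0$ to $0$, and $Q^{1/2}M_0^ju=Q^{1/2}M^ju_j$. The map $Q^{1/2}M^j$ is injective on $E_j$. So, if we set
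$$V_u(\sigma)=N(Q^{\frac12}e^{-\sigma M_0}u),$$
the quadratic form $u\mapsto\int_0^\sigma V_u$ is positive definite for each $\sigma>0$.

Since $M=J$ on $\operatorname{Ker}Q$, definition \eqref{defd} says that the blocks $J_{ij}$ vanish for $i+j>k_0+k_1$. Moreover $J_{k_1k_0}\neq0$; when $k_1=k_0-1$, this is because $M_0$ is injective on $E_{k_0}$. Both sides of \eqref{kappa} depend only on $\xi$ and $\eta_{k_1}$. Therefore $0<\kappa<\infty$, and equality holds in \eqref{kappa} for some nonzero $\xi^0\in E_{k_0}$, $\eta^0\in E_{k_1}$. By \eqref{q},
$$\E_h(u):=\omega h^d\im q(D_hu)$$
is a polynomial in $h$, with $\E_0(\alpha+i\beta)=\omega p\,\alpha\cdot J_0\beta$. Here $J_0$ is the sum of the blocks $J_{ij}$ with $i+j=k_0+k_1$. In particular $\E_0(u)=0$ if $u_{k_0}=0$.

For real $\sigma,\theta$, consider the quadratic form
$$G(h,\sigma,\theta;u)=N(D_hu)-N\big(e^{-(h\sigma+i\omega h^d\theta)M}D_hu\big).$$
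Integrating \eqref{dN} horizontally and then vertically, we find
$$G=\int_0^\sigma N(Q^{\frac12}e^{-\tau M_h}u)\,d\tau-\int_0^\theta\E_h\big(e^{-(\sigma+i\omega h^{d-1}\tau)M_h}u\big)\,d\tau.$$
So $G$ extends analytically to $(h,\sigma,\theta)\in\R^3$. Comparing at $h=0$ with the integration in the other order gives
\begin{equation}\label{G0}
\E_0(e^{-\sigma M_0}u)=\E_0(u),\qquad G(0,\sigma,\theta;u)=\int_0^\sigma V_u-\theta\,\E_0(u).
\end{equation}

\begin{lemma}\label{model}
If $\E_0(u)=1$, then $V_u\geq V$ for some $V\in\mathcal V_d$. Conversely, every $V\in\mathcal V_d$ equals $V_u$ for some $u$ with $\E_0(u)=1$. Consequently $\int_0^1V_u\geq\E_0(u)$ for all $u$, the set
$$\mathcal M=\Big\{u\in\C^n:\int_0^1V_u=\E_0(u)=1\Big\}$$
is compact and nonempty, and $V_u=V_*$ for $u\in\mathcal M$.
\end{lemma}

\begin{proof}
Write $u=(p-1)^{-1/2}\alpha+i\beta$ and
$$F(\sigma)=Q^{\frac12}e^{-\sigma M_0}(\alpha+i\beta)=\sum_{j=0}^{k_0}F_j\sigma^j,\qquad F_j=\frac{(-1)^j}{j!}Q^{\frac12}M^j(\alpha_j+i\beta_j).$$
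Then $V_u=\frac12|F|^2$ and $\ell_{k_0}\ell_{k_1}\E_0(u)=\kappa\,\alpha\cdot J_0\beta/(k_0!\,k_1!)$. We regard $\C^n$ as the Euclidean space $\R^{2n}$.

Suppose $\E_0(u)=1$. If $k_1=k_0$, then \eqref{kappa} gives
$$\ell_{k_0}^2\leq|\re F_{k_0}||\im F_{k_0}|\leq\tfrac12|F_{k_0}|^2.$$
In this case let $\sqrt2f=\sqrt2g$ be the component of $F$ in the direction of $F_{k_0}$. If $k_1=k_0-1$, we first translate $\sigma$ so that $F_{k_1}\perp F_{k_0}$. This is allowed by \eqref{G0} and the translation invariance of $\mathcal V_d$. Now \eqref{kappa} gives
$$\ell_{k_0}\ell_{k_1}\leq|\re F_{k_0}||\im F_{k_1}|+|\im F_{k_0}||\re F_{k_1}|\leq|F_{k_0}||F_{k_1}|.$$
In this case let $f,g$ be the components of $F$ in the directions of $F_{k_0},F_{k_1}$. In both cases $|F|^2\geq f^2+g^2$, the degrees are $k_0,k_1$, and the leading coefficient of $fg$ is at least $\ell_{k_0}\ell_{k_1}$. Scaling $f$ down proves the first claim.

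Conversely, let $V=\frac12(f^2+g^2)\in\mathcal V_d$. Normalize $\xi^0,\eta^0$ so that $Q^{1/2}M^{k_0}\xi^0$ and $Q^{1/2}M^{k_1}\eta^0$ are unit vectors. Choose $\alpha$ in the span of the $M_0^j\xi^0$, and $\beta$ in the span of the $M_0^j\eta^0$, so that $F=f\,Q^{1/2}M^{k_0}\xi^0\pm ig\,Q^{1/2}M^{k_1}\eta^0$. Then $V_u=V$, and $\E_0(u)=1$ for one of the two signs. The remaining claims follow from \eqref{leg} and its equality case.
\end{proof}

The next lemma is a complex-time analogue of the short-time expansion of $\|e^{-tM}\|$ in \cite{AAC}.

\begin{lemma}\label{cusp}
For small $s>0$, $\gamma(s)$ is well defined and has the form \eqref{gamma}.
\end{lemma}

\begin{proof}
By \eqref{G0} and Lemma \ref{model}, $G(0,1,\theta;\cdot)$ is positive definite for $0\leq\theta<1$ and takes negative values for $\theta>1$. So for small $s$ there is a least $\theta(s)>0$ at which $G(s,1,\theta;\cdot)$ is not positive definite, and $\theta(s)\to1$. By definition, $\gamma(s)=\omega s^d\theta(s)$.

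The number $\theta(s)$ is the least positive zero of $\det G(s,1,\theta;\cdot)$. This function of $(s,\theta)$ is analytic and does not vanish identically at $s=0$. By the theorems of Weierstrass and Puiseux, its zeros near $(0,1)$ are given by finitely many convergent series in a fractional power of $s$. For small $s>0$, each series is always real or never real, and distinct real ones do not cross. Hence $\theta(s)$ is one of them.
\end{proof}

\subsection{The semigroup at complex times}
Boundedness at complex times is known to be equivalent to the condition $N(v(t))\leq N(v)$ when $p=2$ \cite{AV}, and for the classical Ornstein-Uhlenbeck operator \cite{Ep}. Schur's test was applied to the latter in \cite{NP}. We need bounds in all the spaces $\X_r$.

\begin{lemma}\label{schur}
Let $t\in\C$ satisfy $N(v(t))\leq N(v)$ for all $v$. Put $Q_t=I-e^{tB}e^{tB^T}$, and assume that $\re Q_t$ and
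$$H_1=\re(Q_t^{-1})-I/p,\qquad H_2=\re(e^{tB^T}Q_t^{-1}e^{tB})+I/p$$
are positive definite. Then $e^{tP}$ extends to every $\X_r$, with norm at most $\max_j(|\det Q_t|\det H_j)^{-1/2}$, and $e^{tP}e_v=e_{v(t)}$.
\end{lemma}

\begin{proof}
With the usual branch of the square root, the operator with kernel
$$(2\pi)^{-\frac n2}(\det Q_t)^{-\frac12}\exp\big(-\tfrac12Q_t^{-1}(y-e^{tB}x)\cdot(y-e^{tB}x)\big)$$
maps $e_v$ to $e_{v(t)}$. Differentiating at $v=0$ shows that it equals $e^{tP}$ on polynomials. After conjugation by $\rho^{1/p}$, the modulus of its kernel is $(2\pi)^{-n/2}|\det Q_t|^{-1/2}e^{-\Phi(x,y)}$, where
$$\Phi=\re\Psi(v_c)+\frac{|x|^2-|y|^2}{2p},\qquad\Psi(v)=v\cdot(y-e^{tB}x)-\tfrac12Q_tv\cdot v,$$
and $v_c$ is the critical point of $\Psi$. Note that $e^{\Psi(v)}=e_v(y)/e_{v(t)}(x)$.

Take $v=y/p+i\im v_c$. Since $v-v_c$ is real and $\re Q_t>0$, we have $\re\Psi(v_c)\geq\re\Psi(v)$. Hence \eqref{mod} gives $\Phi\geq N(v)-N(v(t))\geq0$. The Hessians of the quadratic form $\Phi$ in $y$ and in $x$ are $H_1$ and $H_2$. Schur's test now gives the bound.
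\end{proof}

\begin{proposition}\label{rep}
If $c$ is small, then $R_p(z)\sim\|K_z\|_{\mathcal L(\X_p)}$ as $\nu\to\infty$, uniformly for $|a|\leq c\nu$. If also $a\geq0$, then $\|K_z\|_{\mathcal L(\X_r)}\lesssim I_p(z)$ for $1<r<\infty$.
\end{proposition}

\begin{proof}
Let $t=t(s)\in\Gamma$. Then $N(v(t))\leq N(v)$ and $t/s=1+O(s)$. Since $Q_t=\int_0^te^{-\tau M^T}Qe^{-\tau M}d\tau$, we have
$$D_sQ_tD_s=H+O(s),\qquad H=\int_0^1e^{-\sigma M_0^T}Qe^{-\sigma M_0}\,d\sigma>0.$$
As $D_s^{-2}=O(s)$, it follows that
$$H_1=D_s\big(H^{-1}+O(s)\big)D_s,\qquad H_2=D_s\big(e^{-M_0}H^{-1}e^{-M_0^T}+O(s)\big)D_s.$$
Since $\det e^{-M_0}=1$, Lemma \ref{schur} gives $\|e^{tP}\|_{\mathcal L(\X_r)}\leq1+O(s)$.

Put $t_0=t(s_0)$. On the core of polynomials,
\begin{equation}\label{par}
(P+z)K_z=K_z(P+z)=e^{t_0z}e^{t_0P}-I.
\end{equation}
For small $c$ we have $|e^{t_0z}|\leq e^{-\nu\gamma(s_0)/2}$, which proves the first claim.

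Next, $\|K_z\|_{\mathcal L(\X_r)}\lesssim\int_0^{s_0}e^{as-\nu\gamma(s)}ds$. If $A\leq1$, then $\lambda\lesssim1$ and the integral is $O(\nu^{-1/d})$. If $A\geq1$, then $\gamma''(s)\asymp s^{d-2}$ and \eqref{four} give
\begin{equation}\label{conc}
A-as+\nu\gamma(s)=\nu\int_{s_*}^s(s-\tau)\gamma''(\tau)\,d\tau\gtrsim A\,(s/s_*-1)^2.
\end{equation}
The integral is then $O(s_*A^{-1/2}e^A)$, and $s_*\asymp(A/\nu)^{1/d}$.
\end{proof}

\subsection{Lower bounds}
Our test functions are averages of coherent states along trajectories, a classical device (see e.g.\ \cite{PU}). Set $h=(\omega\nu)^{-1/d}$ for a sequence of type (I), and $h=s_*$ for a sequence of type (II). In both cases $h\to0$, and we put
$$\Lambda=\omega\nu h^d,\qquad\delta=h\Lambda^{-\frac12}.$$
In case (I), $\Lambda=1$ and $ah\to\lambda_0$. In case (II), $\Lambda\to\infty$ and \eqref{four} gives
\begin{equation}\label{delta}
ah\sim d\Lambda,\qquad A\sim(d-1)\Lambda,\qquad\delta\sim(\omega\nu)^{-\frac1d}\Big(\frac A{d-1}\Big)^{\frac1d-\frac12}.
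\end{equation}
We use vectors
\begin{equation}\label{adm}
v=\sqrt\Lambda\,D_hu,\qquad u=O(1),\qquad\E_h(u)=1.
\end{equation}
For these, $\im q(v)=\nu$ and $|u_{k_0}|\asymp1$, so that $\delta|v|\asymp h^{1/2-k_0}\to\infty$. For $\chi\in C_c^\infty(\R)$, let
$$f_\chi=\int_\R\chi(\sigma)e^{\delta\sigma z}e_{v(\delta\sigma)}\,d\sigma,\qquad\psi_h(\sigma)=a\delta\sigma+N(v(\delta\sigma))-N(v).$$

\begin{lemma}\label{tube}
If $\psi_h\to\psi$ locally uniformly, then $\|f_\chi\|_{\X_2}^2=O\big(e^{2N(v)}/(\delta|v|)\big)$. If moreover $p=2$, then
$$\|f_\chi\|_{\X_2}^2=\frac{\sqrt{2\pi}\,e^{2N(v)}}{\delta|Mv|}\Big(\int|\chi|^2e^{2\psi}+o(1)\Big).$$
\end{lemma}

\begin{proof}
Write $\|f_\chi\|^2$ as a double integral against $\chi(\sigma)\overline{\chi(\sigma')}$, and put $t=\delta\sigma$, $t'=\delta\sigma'$. By \eqref{gram}, the integrand has modulus
$$c_p\exp\big(2N(v)+\psi_h(\sigma)+\psi_h(\sigma')-\tfrac p4|v(t)-v(t')|^2\big).$$
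With \eqref{speed}, this gives the first claim.

Let $p=2$ and $y=v(t')$. The phase of the integrand is $\nu(t-t')+\im(\bar y\cdot v(t))$, which equals
$$(t-t')(\nu-\im q(y))+\tfrac12(t-t')^2\im(\bar y\cdot M^2y)+O(|t-t'|^3|v|^2).$$
As $M^T=Q-M$ and $M_h$ is bounded, we have, for $t'=O(\delta)$,
$$-\partial_{t'}\im q(y)=\im(\bar y\cdot M^2y)=\im(Q^{\frac12}\bar y\cdot Q^{\frac12}My)=O(\Lambda h^{-2})=O(\delta^{-2}).$$
Thus $\nu-\im q(y)=O(\delta^{-1})$, and the phase is $o(1)$ when $t-t'=O(1/|v|)$. In that range $|v(t)-v(t')|=|t-t'||Mv|+o(1)$. The claim follows by dominated convergence in the variables $\sigma'$ and $(t-t')|Mv|$.
\end{proof}

\begin{proposition}\label{lower}
\textup{(i)} In case \textup{(I)} with $p=2$, $\liminf R_2(z)/h\geq\Theta_d(\lambda_0)$.

\textup{(ii)} In case \textup{(II)}, $\liminf\|K_z\|_{\mathcal L(\X_2)}/(\delta e^A)$ is positive, and it is at least $\sqrt{\pi/b_d}$ if $p=2$. Here $\delta e^A\asymp I_p(z)$ by \eqref{delta}.
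\end{proposition}

\begin{proof}
(i) Let $V\in\mathcal V_d$, and write $V=V_{u'}$ with $\E_0(u')=1$. Take $u=u'/\sqrt{\E_h(u')}$ in \eqref{adm}. Then $\psi_h\to\psi=\lambda_0\sigma-\int_0^\sigma V$, and integration by parts gives $(P+z)f_\chi=-h^{-1}f_{\chi'}$. With $\varphi=\chi e^\psi$, Lemma \ref{tube} yields
$$\liminf\frac{R_2(z)}h\geq\frac{\|\varphi\|_{L^2}}{\|(\partial_\sigma+V-\lambda_0)\varphi\|_{L^2}},\qquad0\neq\varphi\in C_c^\infty(\R).$$
By approximation this holds for Schwartz functions $\varphi$. Since $(\partial_\sigma+V-\lambda_0)^{-1}$ maps $C_c^\infty$ into the Schwartz space, (i) follows.

(ii) \emph{The trajectory.} Let $t_*=t(h)$, and choose $u\neq0$ with $G(h,1,\theta(h);u)=0$. By \eqref{G0}, $\E_h(u)=\int_0^1V_u+o(|u|^2)$. We may thus normalize $u$ as in \eqref{adm}, and its limit points lie in $\mathcal M$. Put $v_*=v(t_*)$ and $w=v_*^\sharp$. The nonnegative form $y\mapsto N(y)-N(y(t_*))$ vanishes at $v$, and so does its differential. Hence
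$$N(v_*)=N(v),\qquad v^\sharp=e^{-t_*M^T}w,\qquad q(v)=w\cdot Mv_*=q(v_*).$$
The function $s\mapsto N(v(t(s)))$ is maximal at $s=h$. By \eqref{dN}, $\re q(v_*)=\gamma'(h)\im q(v_*)=a$. So $q(v)=q(v_*)=z$.

\emph{The test functions.} We have $\psi_h(0)=\psi_h'(0)=0$ and, locally uniformly,
$$\psi_h''(\sigma)=-\partial_\tau N(Q^{\frac12}e^{-\tau M_h}u)\big|_{\tau=\sigma/\sqrt\Lambda}\longrightarrow-V_*'(0)=b_d.$$
So Lemma \ref{tube} applies with $\psi=b_d\sigma^2/2$.

Define $g_\chi$ like $f_\chi$, with $(M,p,v)$ replaced by $(M^T,p',w)$. The proof of Lemma \ref{tube} applies to $g_\chi$. Indeed, $hD_h^{-1}M^TD_h=hQ-M_h$ and $\Lambda^{-1/2}D_h^{-1}w$ are bounded, $|w|\asymp|v|$, and the analogue of $q(v)$ is $v_*\cdot M^Tw=z$. For real $t$, the analogue of $N(v(t))$ is $N(e^{-tM^T}v_*)$. So the analogue of $\psi_h''$ tends to $V_*'(1)=b_d$, and the limit $\psi$ is the same. Also $Qw=o(|v|)$, so $|M^Tw|\sim|Mv|$ if $p=2$. Therefore $\|\rho^{1/p'}g_\chi\|_{L^2}$ satisfies the same estimates as $\|f_\chi\|_{\X_2}$.

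\emph{The pairing.} With $\phi(t)=tz+w\cdot v(t)$, we have
$$[K_zf_\chi,g_\chi]=\iint\chi(\sigma)\chi(\sigma')\int_{\Gamma+\delta(\sigma+\sigma')}e^{\phi(t)}\,dt\,d\sigma\,d\sigma'.$$
By \eqref{dN},
$$\re\phi(t)=\re(tz)+N(v(t))+N(v)-N(v(t)-v_*).$$
Hence $\re\phi(t_*)=A+2N(v)$, and \eqref{speed} gives
\begin{equation}\label{peak}
\re\phi(t)\leq\re\phi(t_*)-c|v|^2|t-t_*|^2,\qquad t\in\Gamma.
\end{equation}
Moreover $\phi'(t_*)=0$, $\phi'''=O(|v|^2)$, and
$$-\phi''(t_*)=(Mv_*)^\sharp\cdot Mv_*-Qw\cdot Mv_*.$$
This number has real part and modulus $\asymp|v|^2$, and it is $\sim|Mv|^2$ if $p=2$. Substitute $s=h+y/|v|$, and recall that $h|v|\to\infty$ and $t'(h)\to1$. Dominated convergence gives
$$\int_\Gamma e^\phi\,dt\sim e^{\phi(t_*)}\big(-2\pi/\phi''(t_*)\big)^{\frac12}.$$

By Cauchy's theorem, translating $\Gamma$ by a real $\tau=O(\delta)=o(h)$ adds integrals over $[0,\tau]$ and $[t_0,t_0+\tau]$. On the first segment $\re\phi\leq2N(v)+O(1)-ch^2|v|^2$, since $\psi_h$ is locally bounded. On the second, $\re\phi\leq\re\phi(t_*)-c|v|^2$, by \eqref{peak} and $\phi'=O(|v|^2)$. Both contributions are $o(e^{\re\phi(t_*)}/|v|)$.

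Finally, we use
$$|[K_zf_\chi,g_\chi]|\leq\|K_z\|_{\mathcal L(\X_2)}\|f_\chi\|_{\X_2}\|\rho^{1/p'}g_\chi\|_{L^2}$$
with a fixed nonzero $\chi\geq0$. This shows that the lower limit is positive. For $p=2$ it is at least $(\int\chi)^2/\int\chi^2e^{b_d\sigma^2}$. Letting $\chi$ increase to $e^{-b_d\sigma^2}$ gives $\sqrt{\pi/b_d}$.
\end{proof}

Away from the axis a simpler construction suffices. The choice of $v$ below adapts the one made for $p=2$ in \cite[Section 3.6]{OPP}.

\begin{lemma}\label{rays}
For each $\eps>0$ there is $c>0$ such that $R_p(z)\geq e^{c|z|}$ when $a\geq\eps|z|$ and $|z|$ is large.
\end{lemma}

\begin{proof}
Take $0\neq\xi\in E_1$ and $\eta=e^{-\tau M}\xi$. Then
$$\xi\cdot J\eta=\tau|M\xi|^2+O(\tau^2),\qquad|Q^{\frac12}\eta|^2=\tau^2|Q^{\frac12}M\xi|^2+O(\tau^3).$$
Fix $\tau>0$ so small that both quantities, and the derivative of the second, are positive. By \eqref{q}, there are real $x_1,x_2$ such that $v=x_1\xi+ix_2\eta$ satisfies $q(v)=z$ and $x_2^2\asymp|v|^2\asymp|z|$. The derivative of $\re q(v(t))$ at $t=0$ is then $\gtrsim|z|$. So there is a fixed $t_1>0$ such that
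$$at+N(v(t))\leq N(v)-c|z|t^2,\qquad-t_1\leq t\leq t_1.$$
Let $f=\int_{-t_1}^{t_1}e^{tz}e_{v(t)}dt$. Then $(P+z)f$ consists of two boundary terms, so $\|(P+z)f\|_{L^p_\mu}\leq2e^{N(v)-c|z|t_1^2}$.

On the other hand, $[f,e_{v^\sharp}]=\int_{-t_1}^{t_1}e^{\phi}dt$ with $\phi(t)=tz+v^\sharp\cdot v(t)$. Here $\phi'(0)=0$, $\re\phi(0)=2N(v)$, $\re\phi(t)\leq2N(v)-c|z|t^2$, and $\phi'',\phi'''=O(|z|)$. Laplace's method gives $|[f,e_{v^\sharp}]|\asymp|z|^{-1/2}e^{2N(v)}$. By \eqref{mod}, $\|f\|_{L^p_\mu}\gtrsim|z|^{-1/2}e^{N(v)}$, which proves the lemma.
\end{proof}

\subsection{Sharp upper bounds in $L^2_\mu$}
We keep the parameters $h,\Lambda,\delta$ and take $p=2$. Thus $N(v)=|v|^2/2$ and $q(v)=\bar v\cdot Mv$.

\begin{proposition}\label{upper}
In case \textup{(I)}, $\limsup\|K_z\|/h\leq\Theta_d(\lambda_0)$. In case \textup{(II)}, $\limsup\|K_z\|/(\delta e^A)\leq\sqrt{\pi/b_d}$.
\end{proposition}

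\begin{proof}
\emph{Step 1: localization.} The Bargmann transform $g\mapsto U(v)=[g,e_v]$ is an isometry from $L^2_\mu$ into $L^2(\C^n,\pi^{-n}e^{-|v|^2}dv)$. It maps polynomials to holomorphic polynomials. Let $K_z^T$ be the transpose of $K_z$ for $[\cdot,\cdot]$. Choose polynomials $g$ with $\|g\|=1$ and $\|K_z^Tg\|\sim\|K_z\|$. The transform of $K_z^Tg$ is
$$Y(v)=\int_\Gamma e^{tz}U(v(t))\,dt.$$
We have $\|(Mv\cdot\partial_v-z)Y\|\leq2$ by \eqref{par}, and $\|Y\|\gtrsim h$ by Propositions \ref{rep} and \ref{lower}. On holomorphic polynomials $\partial_{v_j}$ is the adjoint of multiplication by the coordinate $v_j$, and this gives $\|(\partial_{v_j}-\bar v_j)Y\|=\|Y\|$. From
$$(q-z)Y=(Mv\cdot\partial_v-z)Y-Mv\cdot(\partial_v-\bar v)Y$$
we deduce
$$\Big\|\frac{\im q(v)-\nu}{|v|+h^{-1}}\,Y\Big\|\lesssim\|Y\|.$$
Put $v=\sqrt\Lambda D_hu$. Then $\im q(v)=\nu\E_h(u)$. As $d\geq k_0+1$ and $\Lambda\geq1$, we also have $(|v|+h^{-1})/\nu\lesssim h^{1/2}(1+|u|)$. So the part of $Y$ outside
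$$Z_h=\{u:|\E_h(u)-1|\leq h^{\frac14}(1+|u|)\}$$
has norm $O(h^{1/4})\|Y\|$.

Now regard $|U|e^{-N}$ and $|Y|e^{-N}$ as functions of $u$, and put $t=t(h\sigma)$ in the formula for $Y$. We obtain $\|K_z\|\leq(1+o(1))h\|\mathcal K\|$, where $\mathcal K$ acts on $L^2(\C^n,du)$ by
\begin{equation}\label{calK}
\mathcal K\varphi(u)=\mathbf 1_{Z_h}(u)\int_0^{s_0/h}e^{ah\sigma-\Lambda\theta_h(\sigma)-\Lambda G_h(\sigma,u)}\varphi(T_\sigma u)\,|t'(h\sigma)|\,d\sigma.
\end{equation}
Here
$$\theta_h(\sigma)=\sigma^d\theta(h\sigma),\quad G_h(\sigma,u)=G(h,\sigma,\theta_h(\sigma);u)\geq0,\quad T_\sigma=e^{-h^{-1}t(h\sigma)M_h}.$$
By Lemma \ref{cusp}, $\theta_h\to\sigma^d$ and $T_\sigma\to e^{-\sigma M_0}$ uniformly for bounded $\sigma$, and with all derivatives on compact subsets of $(0,\infty)$. By \eqref{G0}, for bounded $\sigma$,
\begin{equation}\label{onZ}
\theta_h(\sigma)+G_h(\sigma,u)=\int_0^\sigma V_u+o(1)(1+|u|^2),\qquad u\in Z_h.
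\end{equation}
The factor $|t'(h\sigma)|$ and the Jacobian of $T_\sigma^{-1}$ are uniformly bounded, and they tend to $1$ for bounded $\sigma$. In particular, a part of \eqref{calK} whose weight is at most $\eta(\sigma)$ has norm $O(\int\eta)$.

\emph{Step 2: case} (I). Let $\mathsf w(\sigma,u)=\exp(\lambda_0\sigma-\int_0^\sigma V_u)$. The weight in \eqref{calK} is $O(e^{C\sigma-\sigma^d/2})$. For each $\sigma>0$, its difference with $\mathsf w$ tends to zero uniformly on $Z_h$, by \eqref{onZ}. Also $\mathsf w(\sigma,u)\to0$ as $|u|\to\infty$. Given $\eps>0$, dominated convergence therefore provides $\varrho$ such that, for small $h$, $\mathcal K$ is within $\eps$ in norm of
$$\mathcal K_1\varphi(u)=\mathbf 1_{Z_h\cap\{|u|\leq\varrho\}}(u)\int_0^\varrho\mathsf w(\sigma,u)\varphi(T_\sigma u)\,d\sigma.$$

For $j\geq1$, the operator $(\mathcal K_1\mathcal K_1^*)^j$ is selfadjoint and preserves positivity. Schur's test gives
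$$\|\mathcal K_1\|^{2j}\leq\sup_u\,\big((\mathcal K_1\mathcal K_1^*)^j1\big)(u).$$
The right side is an integral over $[0,\varrho]^{2j}$. Drop all the indicator functions except the outermost one, and let $h\to0$. We get
$$\limsup\|\mathcal K_1\|^{2j}\leq\sup_{\E_0(u)=1}\big((S_uS_u^*)^j1\big)(0),$$
where $S_u$ is the limiting operator along the orbit $\tau\mapsto e^{-\tau M_0}u$:
$$S_u\varphi(\tau)=\int_\tau^{\tau+\varrho}e^{\int_\tau^\sigma(\lambda_0-V_u)}\varphi(\sigma)\,d\sigma.$$
By Lemma \ref{model}, the kernel of $S_u^*$ is dominated by that of $(\partial_\sigma+V-\lambda_0)^{-1}$ for some $V\in\mathcal V_d$. So $\|S_u\|\leq\Theta_d(\lambda_0)$. The function $1$ may be replaced by $\mathbf 1_{[-2j\varrho,2j\varrho]}$, and $|S_u\varphi(0)|\leq C_\varrho\|\varphi\|_{L^2}$. Thus the supremum is at most $C_\varrho\sqrt{4j\varrho}\,\Theta_d(\lambda_0)^{2j-1}$. Take $2j$-th roots, and let $j\to\infty$ and then $\eps\to0$.

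\emph{Step 3: case} (II). Write the exponential in \eqref{calK} as $e^{A-\Lambda\Phi_h(\sigma,u)}$. By \eqref{conc} and $G_h\geq0$, we have $\Phi_h\geq c(\sigma-1)^2$ for all $u\in\C^n$. By \eqref{delta}, $\Phi_h$ converges locally, with all derivatives, to
$$\Phi_0=d-1-d\cdot\sigma+\int_0^\sigma V_u+\sigma^d(1-\E_0(u)).$$
If $\Phi_h\to0$ along points with $u\in Z_h$, then $\sigma\to1$, $u$ is bounded by \eqref{onZ}, and its limit points lie in $\mathcal M$. So outside any neighborhood $\mathcal U$ of $\{1\}\times\mathcal M$, $\Phi_h$ has a positive lower bound for $u\in Z_h$ and small $h$. The corresponding part of $\mathcal K$ has norm $O(e^{A-c\Lambda})$ and is negligible.

Let $\Xi_1=\partial_\sigma$, and let $\Xi_2$ be the real vector field given by $\dot\sigma=1$, $\dot u=t'(h\sigma)M_hu$. The first preserves $u$ and the second preserves $T_\sigma u$. For $u\in\mathcal M$, following the limiting fields for times $\tau_1,\tau_2$ takes $(1,u)$ to $(1+\tau_1+\tau_2,e^{\tau_2M_0}u)$. At that point
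$$\Phi_0=-1-d\cdot(\tau_1+\tau_2)+\int_{-\tau_2}^{1+\tau_1}V_*.$$
By \eqref{bd}, on $\{1\}\times\mathcal M$ we therefore have $\Xi_i\Phi_h\to0$ and $(\Xi_i\Xi_j\Phi_h)_{i,j}\to b_dI_2$.

Fix $0<\eps<b_d$ and a neighborhood $\mathcal U_0$ of $\{1\}\times\mathcal M$ on which this matrix is within $\eps$ of $b_dI_2$ for small $h$. We take $\mathcal U$ so small that the short arcs used below stay in $\mathcal U_0$. At a point of $\mathcal U$, let $y_i=\Xi_i\Phi_h$. Follow the field $-(y_1\Xi_1+y_2\Xi_2)/(b_d+\eps)$ for unit time, with the $y_i$ frozen. Taylor's formula and $\Phi_h\geq0$ at the endpoint give $\Phi_h\geq(y_1^2+y_2^2)/(2(b_d+\eps))$ at the starting point. Hence, on $\mathcal U$,
$$e^{-\Lambda\Phi_h}\leq\mathsf w_1\mathsf w_2,\qquad\mathsf w_i=\exp\Big(-\frac{\Lambda(\Xi_i\Phi_h)^2}{2(b_d+\eps)}\Big).$$

Along an arc of an integral curve of $\Xi_i$ with endpoints in $\mathcal U$, the function $\Xi_i\Phi_h$ increases at rate at least $b_d-\eps$. So on each integral curve of $\Xi_i$,
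$$\int\mathbf 1_{\mathcal U}\mathsf w_i^2\,d\sigma\leq\mathfrak m:=\frac1{b_d-\eps}\sqrt{\frac{\pi(b_d+\eps)}\Lambda}.$$
By the Cauchy-Schwarz inequality and the substitution $u'=T_\sigma u$,
\begin{align*}
\int\Big|\int\mathbf 1_{\mathcal U}e^{-\Lambda\Phi_h}\varphi(T_\sigma u)\,d\sigma\Big|^2du&\leq\mathfrak m\iint\mathbf 1_{\mathcal U}\mathsf w_2^2\,|\varphi(T_\sigma u)|^2\,d\sigma\,du\\
&\leq(1+o(1))\,\mathfrak m^2\|\varphi\|^2.
\end{align*}
Thus $\|K_z\|\leq(1+o(1))h\,\mathfrak m\,e^A$. Since $\delta=h\Lambda^{-1/2}$, letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
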